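# Radially stable wormholes obeying all energy conditions in the framework of loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract** We construct static, asymptotically flat, geodesically complete traversable wormholes in the effective scenario of loop quantum cosmology (LQC). The physical matter obeys the null, weak, strong and dominant energy conditions everywhere, and its density stays below the critical value $\rho_c$. It consists of a core of ordinary fluid and strings, threaded by a magnetic field. The solutions exist for every throat radius $r_0>3/(4\sqrt{\pi\rho_c})$, have no thin shell, and are linearly stable against all radial perturbations. Replacing the strings by vacuum energy gives up only the strong energy condition and reduces the tidal forces to order $r_0^{-2}$. The density jumps at the surface of the core, and we show that a large wormhole needs such a jump. In a static spherical wormhole, continuous subcritical matter obeying the dominant energy condition can support only a throat with $r_0<\sqrt{2/(\pi\rho_c)}$. Smooth matter strictly obeying the null energy condition supports no asymptotically flat wormhole with bounded flow, whatever its symmetry.

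## 1 Introduction

Bridges between distant regions of spacetime have been studied since Einstein and Rosen [1]. Morris and Thorne [2] showed that in general relativity a traversable throat needs matter violating the null energy condition (NEC), and topological censorship [3] extends this conclusion beyond spherical symmetry. A wormhole made of ordinary classical matter therefore calls for a change in the field equations. One would like its matter to obey the weak, strong and dominant energy conditions (WEC, SEC, DEC) as well.

LQC suggests such a change. Its effective dynamics replaces the density $\rho$ by $\rho(1-\rho/\rho_c)$, where $\rho_c\approx0.41$ in Planck units [4]. Above $\rho_c/2$, ordinary matter then violates the NEC effectively [5]. Sengupta, Ghosh and Kalam [6] proposed to use this effect to support a wormhole. Their fluid has $p=-0.9\rho$, so it obeys the NEC but violates the SEC. It is cut off and joined to a Schwarzschild exterior, and stability is examined with a thin-shell potential.

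The same equations were later studied with a negative Casimir density [7] and with dark matter profiles [8]. The redshift functions found there do not in general approach a constant. The authors of [8] also observed that their metrics become singular where $\rho$ reaches $\rho_c/2$. An isotropic effective source is in any case excluded for static spherical wormholes with two flat ends [9]. Wormholes based on other loop-inspired metrics violate energy conditions in the bulk [10] or on a shell [11]. To our knowledge, no asymptotically flat wormhole with non-exotic matter has been obtained in the scenario of [6].

In this paper we prove the following result.

*Let $0<\mu\le3/5$ and $r_0>3/(4\sqrt{\pi\rho_c})$. The effective LQC equations have static, spherically symmetric, geodesically complete solutions with throat radius $r_0$, two asymptotically flat ends, no horizon and no thin shell. The matter is a fluid with $p=\mu\rho$, a cloud of strings and a magnetic field. It obeys all four energy conditions, with $0<\rho<\rho_c$ everywhere. Every smooth radial solution of the linearized equations stays bounded in time.*

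Several ingredients come from earlier work. Charged exteriors are known to help stabilize thin-shell wormholes [12], and nearly extremal magnetic throats appear in [13]. A radially stable wormhole made of an exotic fluid and a magnetic field was given in [14]. These models all rely on physical matter that violates the NEC.

We first find which matter can support a wormhole. We then build the core, join it to the exterior, and study tidal forces and stability.

## 2 Mathematical model of the wormhole

We use $G=c=1$, signature $(-+++)$, and the notation $\kappa=8\pi\rho_c$, $f(x)=x(1-x)$.

### 2.1 Field equations and restrictions on the matter

Let the physical stress tensor $T_{ab}$ have rest frame $u^a$, total density $\rho$ and principal pressures $p_i$. The effective equations are

$$G_{ab}=8\pi\Big(y\,T_{ab}-\frac{\rho^2}{\rho_c}\,g_{ab}\Big),\qquad y=1-\frac{2\rho}{\rho_c}.\tag{1}$$

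The effective density and pressures are thus

$$\varepsilon=\rho_cf(\rho/\rho_c),\qquad P_i=yp_i-\frac{\rho^2}{\rho_c},\qquad \varepsilon+P_i=y(\rho+p_i).\tag{2}$$

For a perfect fluid these are the equations of [6–8]. For unequal pressures they are the extension compatible with the first law. Indeed, stretching a material element by factors $L_i$ gives $d\rho=-\sum(\rho+p_i)\,d\ln L_i$, and the same law holds for $\varepsilon$ exactly when $\varepsilon+P_i=y(\rho+p_i)$. All the matter, including the magnetic field, is counted in $\rho$.

The Bianchi identity applied to (1) gives

$$(T_{ab}+\rho g_{ab})\nabla^ay=-y\,\nabla^aT_{ab}.\tag{3}$$

In particular, a perfect fluid with $\rho+p\neq0$ that also obeys $\nabla^aT_{ab}=0$ has no spatial density gradient. The profile in Eq. (6) of [6] obeys this uncorrected conservation law and is not constant, so it cannot solve all of (1). We therefore start afresh, with two general restrictions.

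**Smooth matter.** Consider a spacetime $\mathbb R\times\Sigma$, with $\Sigma$ connected and $\partial_t$ timelike. Let the metric be $C^3$, and let $u^a$ and $T_{ab}$ be $C^1$. We assume that:

1. The NEC holds, and $\rho+p_i>0$ wherever $\rho=\rho_c/2$.
2. The flow is bounded, meaning that $u_i/u_0$ is bounded on $\mathbb R\times K$ for each compact $K\subset\Sigma$. This is automatic for stationary or periodic configurations.
3. We have $\rho<\rho_c/2$ along some line $\mathbb R\times\{q_\infty\}$, for example far out in an asymptotic region.

The tensor $T_{ab}+\rho g_{ab}$ has eigenvalues $\rho+p_i$ on the space orthogonal to $u^a$. It is therefore invertible on that space near any zero of $y$. Along a curve orthogonal to $u^a$, Eq. (3) then gives $|dy/ds|\le C|y|$ near such a zero. Hence $y$ vanishes either everywhere on the curve or nowhere on it.

Given any event, join its projection on $\Sigma$ to $q_\infty$ by a smooth path. Lift the path by solving $dt/ds=-(u_i/u_0)\,dx^i/ds$. By assumption 2 the lift exists along the whole path. It is orthogonal to $u^a$ and ends where $y>0$. Thus $y>0$ everywhere, and $R_{ab}k^ak^b=8\pi yT_{ab}k^ak^b\ge0$ for all null $k^a$.

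Topological censorship [3] states that a globally hyperbolic, asymptotically flat spacetime with this property has no causal curve that joins different ends or passes from infinity to infinity through a handle. *Under assumptions 1–3 there is no such traversable wormhole, for any symmetry and any equation of state.* This explains the singularities noticed in [8].

**Continuous matter.** We now allow the NEC to be saturated, and take

$$ds^2=-N^2dt^2+dl^2+r^2d\Omega^2,\qquad N=e^{\Phi},\tag{4}$$

with $N,r>0$ of class $C^1$ and piecewise $C^2$. A prime denotes $d/dl$. The Morris–Thorne shape function is $2m=r(1-r'^2)$. Writing $W=\varepsilon+P_r$, the field equations are

$$r''=r'\Phi'-4\pi rW,\tag{5}$$

$$\Phi''+\Phi'^2+\frac{2r'\Phi'}{r}=4\pi(W+2P_t),\tag{6}$$

$$r'^2+2rr'\Phi'-1=8\pi r^2P_r.\tag{7}$$

Suppose that the DEC holds, that $\rho\le\rho_c$ is continuous, and that $r'>0$ and $\rho<\rho_c/2$ for large $l$. Let $l_0$ be the last zero of $r'$, so that $r_0=r(l_0)$ is the outermost throat radius. Since $m'=4\pi r^2r'\varepsilon\ge0$, we have $m>0$ and $0<r'<1$ for $l>l_0$.

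Equation (5) reads $(r'/N)'=-4\pi ry(\rho+p_r)/N$, so $y<0$ somewhere beyond $l_0$. Let $l_*>l_0$ be the last zero of $y$. For $l\ge l_*$, Eqs. (6), (7) and the DEC give

$$\frac{N''}{N}=-\frac{2m}{r^3}+4\pi y(\rho-p_r+2p_t)\le16\pi\rho y\le\frac\kappa4 .$$

Put $k_c=\sqrt\kappa/2$. Then $(N'+k_cN)e^{-k_cl}$ is non-increasing. If it were negative at $l_*$, then $(Ne^{k_cl})'\le-Ce^{2k_cl}$ with $C>0$, and $N$ would reach zero. Hence $\Phi'(l_*)\ge-k_c$.

At $l_*$ we also have $P_r=-\rho_c/4$, and (7) becomes

$$k_c^2r^2+r'^2-1=-2rr'\Phi'\le2k_crr'.$$

It follows that $k_cr\le1+r'<2$ there. Therefore

$$r_0<\frac4{\sqrt\kappa}=\sqrt{\frac{2}{\pi\rho_c}},\tag{8}$$

which is about $1.25$ Planck lengths. *A larger static spherical wormhole obeying the DEC and $\rho\le\rho_c$ must have a discontinuous density.*

**Density jumps.** A jump, like the one at the surface of a quark star, produces no thin shell if $P_r$ is continuous. Consider a jump across $\rho_c/2$, with the NEC holding on both sides. The dilute side has $P_r\ge-\rho_c/4$. The dense side would have $P_r<-\rho_c/4$ if $p_r\ge0$, so it must be under radial tension. The dense side also has $P_r<0$ whenever $\rho<\rho_c$, so it cannot border vacuum. These two facts guide our choice of matter.

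### 2.2 Solution for the wormhole shape function

A radial magnetic field $Q/r^2$ threads the whole wormhole. Its density is $\rho_cb(r)$, where

$$b(r)=\frac{Q^2}{\kappa r^4}=b_0\Big(\frac{r_0}{r}\Big)^4 .$$

The core contains two further components:

- a fluid of density $\rho_ce$ and pressure $\mu\rho_ce$, where $e=n^{1+\mu}$ and $n$ is the particle density in suitable units;
- a medium of density $\rho_cq(r_0/r)^k$, whose radial tension equals its density.

For $k=2$ the medium is Letelier's cloud of radial strings [15]. For $k=0$ it is the vacuum energy of a bag model [16]. We treat both cases together and define

$$\eta(r)=b+q(r_0/r)^k,\qquad x=e+\eta,\qquad s=2x-1,\qquad w=(1+\mu)e.$$

The physical stresses in the core are

$$\rho=\rho_cx,\qquad p_r=\rho_c(\mu e-\eta),\qquad p_t=p_r-\tfrac12\rho_cr\,\frac{d\eta}{dr}.$$

Regard $\varepsilon=\rho_cf(x)$ as a function of $(n,r)$, with partial derivatives $\varepsilon_n$ and $\varepsilon_r$. Equation (2) gives

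$$W=n\varepsilon_n=-\rho_csw,\qquad P_r=n\varepsilon_n-\varepsilon,\qquad P_t-P_r=-\tfrac12r\varepsilon_r.\tag{9}$$

For later use, take the general comoving metric $-N^2dt^2+a^2dX^2+r^2d\Omega^2$. The effective conservation laws are

$$\dot\varepsilon+W\frac{\dot a}{a}+2(\varepsilon+P_t)\frac{\dot r}{r}=0,\qquad \partial_XP_r+W\partial_X\ln N+2(P_r-P_t)\frac{\partial_Xr}{r}=0.$$

By (9), they reduce to

$$\partial_t(nar^2)=0,\qquad\partial_X(N\varepsilon_n)=0.\tag{10}$$

In the static case the second relation is

$$N\,s\,e^{\mu/(1+\mu)}=\text{const}.\tag{11}$$

For $s>0$ its left side has a positive derivative in $e$. It therefore determines $e$ locally as a smooth function of $(N,r)$, and (5), (6) become a regular system of ordinary differential equations.

Put $\beta=1/(\kappa r_0^2)$. Our assumption on $r_0$ is $\beta<2/9$, so the equation $f(b_*)=\beta$ has a root $b_*<1/3$. At the throat $l=0$ we prescribe

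$$r=r_0,\quad N=1,\quad r'=\Phi'=0,\quad s=\sqrt{1-2\beta},\quad w=\frac{\beta}{2s},\quad b_0=b_*+\delta,\tag{12}$$

where $\delta\ge0$ is small enough that $b_0<1/3$. These data fix $q=x-e-b_0$. It is positive, because $x>0.87$ and $e<0.15$ at the throat.

The solution is even in $l$ and smooth in $(l,\delta)$, on an interval independent of small $\delta$. It remains to check (7). If $\mathcal C$ is its left side minus its right side, Eqs. (5) and (6) give

$$\mathcal C'=-8\pi r^2\Big[P_r'+W\Phi'+2(P_r-P_t)\frac{r'}{r}\Big]=0.$$

At the throat $f(x)=sw=\beta/2$, so $P_r=-\rho_c\beta=-1/(8\pi r_0^2)$ and $\mathcal C=0$. All the field equations therefore hold.

At the throat we also find

$$r''=\frac1{4r_0},\qquad \frac{d(2m)}{dr}=\frac12,\qquad\Phi''<0.\tag{13}$$

The last inequality holds because $W<0$, $P_r<0$ and $\varepsilon_r=-\rho_cs\,d\eta/dr>0$. In particular, the flare-out condition is satisfied.

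### 2.3 Validity of the energy conditions

For each component, $(\rho,p_r,p_t)$ is a positive multiple of the following triple.

| Component | $(\rho,p_r,p_t)$ | Conditions obeyed |
|---|---|---|
| Fluid | $(1,\mu,\mu)$ | all four |
| Magnetic field | $(1,-1,1)$ | all four |
| Strings ($k=2$) | $(1,-1,0)$ | all four |
| Vacuum energy ($k=0$) | $(1,-1,-1)$ | NEC, WEC, DEC |

The conditions are preserved under addition. Thus the matter obeys all four for $k=2$, and the NEC, WEC and DEC for $k=0$. The effective NEC is violated in the core, since $W<0$.

The effective radial sound speed is given by

$$c_s^2=\frac{n\varepsilon_{nn}}{\varepsilon_n}=\mu+\frac{2w}{s}.\tag{14}$$

At the throat it equals $\mu+\beta/(1-2\beta)<\mu+2/5\le1$. By continuity, a sufficiently thin core has

$$\rho_c/2<\rho<\rho_c,\qquad e>0,\qquad 0<c_s<1,\qquad r''>0,\qquad\Phi''<0 .$$

### 2.4 The junction conditions

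Outside the core only the magnetic field is present. There $\varepsilon=-P_r=\varepsilon^{\rm out}(r)\equiv\rho_cf(b(r))$, and the solution of (1) is

$$ds^2=-F\,dT^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{Q^4}{5\kappa r^6}.\tag{15}$$

The surface must lie at a zero of $\Pi=P_r+\varepsilon^{\rm out}(r)$, evaluated on the core solution. From (12) and the conservation law,

$$\Pi(0)=\rho_c\,[f(b_*+\delta)-f(b_*)],\qquad \Pi'=-W\Phi'-(\varepsilon_r-\varepsilon^{\rm out}_r)\,r'.$$

We have $W<0$ and $\varepsilon_r>0>\varepsilon_r^{\rm out}$. Together with (13), this gives $\Pi''(0)<0$, including at $\delta=0$. Also, $\Pi(0)$ vanishes at $\delta=0$ and increases with $\delta$. So for small $\delta>0$ the function $\Pi$ has a first positive zero $l_1$, and $l_1\to0$ as $\delta\to0$.

We keep the core $|l|\le l_1$ and attach a copy of (15) on each side at $r_1=r(l_1)$. We choose $M$ so that $F(r_1)=r'(l_1)^2$, and rescale $T$ to make the lapse continuous. Then $N$, $r$ and $r'$ are continuous. Equation (7) holds on both sides with the same $P_r$, and $r'(l_1)\ne0$, so $\Phi'$ is continuous too. The induced metric and the extrinsic curvature therefore match, and the Darmois–Israel surface stress tensor [17] vanishes. The magnetic flux is the same through every sphere, so no magnetic charges are needed.

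We must still exclude horizons. The function $Y(r)=rF$ satisfies

$$Y(r_1)=r_1r'^2,\qquad Y_r(r_1)=r'(r'+2r_1\Phi'),\qquad Y_{rr}=\frac{2Q^2}{r^3}(1-3b),$$

where $r'$ and $\Phi'$ are evaluated at $l_1$. Since $b<1/3$, $Y$ is convex for $r\ge r_1$. On $[r_1,2r_1]$ we have $Y_{rr}\ge A_0>0$, with $A_0$ independent of small $\delta$. On that interval, Taylor's theorem gives

$$Y\ge r'^2\Big[r_1-\frac{(r'+2r_1\Phi')^2}{2A_0}\Big].\tag{16}$$

Both $r'$ and $\Phi'$ tend to zero with $\delta$. For small $\delta$ the bound (16) is therefore positive, and $Y_r(2r_1)\ge Y_r(r_1)+A_0r_1>0$. Convexity then gives $F>0$ for all $r\ge r_1$.

The lapse lies between two positive constants and the spatial slices are complete. The spacetime is thus globally hyperbolic. Conservation of energy bounds both $dt/d\lambda$ and the spatial speed along any affinely parametrized geodesic, so it is also geodesically complete. Radial light rays pass from one flat end to the other, as do particles of sufficient energy.

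### 2.5 Tidal acceleration

For $k=0$ the construction is uniform in $r_0$. To see this, measure lengths in units of $r_0$ and write

$$e=\beta\hat e,\qquad b=\beta\hat b,\qquad 1-x=\beta\theta,\qquad\delta=\beta\hat\delta .$$

Since $x-e-b$ is constant when $k=0$, so is $\theta+\hat e+\hat b$. In these units,

$$s=1-2\beta\theta,\qquad 8\pi\varepsilon=\theta(1-\beta\theta),\qquad 8\pi W=-(1+\mu)s\hat e,$$

$$8\pi\varepsilon_r=\frac{4s\hat b}{r},\qquad 8\pi\varepsilon^{\rm out}=\hat b(1-\beta\hat b),\qquad Q^2=\hat b_0 .$$

These expressions and the data (12) are smooth for $0\le\beta\le1/5$. At $\beta=0$ the throat values are $\theta=1/2$, $\hat e=1/[2(1+\mu)]$ and $\hat b_0=1+\hat\delta$. Equation (11) remains solvable for $\hat e$ because $\mu>0$.

The strict inequalities used in Sects. 2.3, 2.4 and 2.6 hold for the rescaled quantities at $\beta=0$ as well, with $\rho<\rho_c$ read as $\theta>0$. By compactness, one value of $\hat\delta>0$ works for all $\beta\le1/5$.

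Consequently $l_1/r_0$ and $N/N_\infty$ have positive lower bounds independent of $r_0$. The curvature in the static frame is at most $C/r_0^2$. A traveller falling radially from infinity with a fixed energy per unit mass, large enough to cross, has a bounded Lorentz factor in that frame. Across a body of size $L$, the traveller therefore feels

$$|\Delta a|\le C'L/r_0^2,\tag{17}$$

with $C'$ independent of $r_0$. *For $k=0$ and large $r_0$, the core has macroscopic thickness and the tidal acceleration is as small as desired.*

No solution obeying the SEC can share this property. The argument after Eq. (7) shows that a static spherical wormhole obeying the NEC has $y<0$ somewhere. At such a point the SEC gives

$$R_{ab}u^au^b=4\pi\Big[y\Big(\rho+\sum p_i\Big)-\frac{2\rho^2}{\rho_c}\Big]<-2\pi\rho_c.\tag{18}$$

The choice between the SEC ($k=2$) and everywhere small curvature ($k=0$) is thus imposed by the field equations.

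### 2.6 Linearized stability analysis

We now perturb the metric, the matter and both surfaces, without assuming reflection symmetry. Each exterior has $\varepsilon=-P_r=\varepsilon^{\rm out}(r)$. By the usual Birkhoff argument it keeps the form (15), with constant $M$ and $Q$.

**The pulsation equation.** In the core we use comoving coordinates, with $X=l$ in the background. By (10), we can choose $t$ so that $N\varepsilon_n$ keeps its background value. Put

$$U=\frac{\dot r}{N},\qquad \Gamma=\frac{\partial_Xr}{a},\qquad A=\frac{\partial_X\ln N}{a}.$$

The Misner–Sharp equations [18] include

$$\dot\Gamma=NAU,\qquad\dot m=-4\pi r^2P_r\dot r,\qquad\frac{\dot U}{N}=A\Gamma-\frac m{r^2}-4\pi rP_r.\tag{19}$$

Let $\xi,\alpha,\psi$ be the *time derivatives* of the perturbations of $r,\ln a,\ln N$. This removes static terms, such as a shift of $M$ or $Q$. Equations (10) and (14) give

$$\psi=c_s^2\alpha+\gamma\xi,\qquad\gamma=\frac{2c_s^2}{r}-\frac2s\frac{d\eta}{dr}.\tag{20}$$

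By (9), the corresponding variation of $P_r$ is $-W\psi-\varepsilon_r\xi$. Equations (19) then give

$$\xi'-\Phi'\xi=r'\alpha,\tag{21}$$

$$\frac{\ddot\xi}{N^2}=r'(\psi'-\Phi'\alpha)+4\pi rW\psi+Z\xi,\qquad Z=\Phi'^2+\frac{2m}{r^3}+4\pi r\varepsilon_r.\tag{22}$$

Write $\xi=N\phi$ and $\alpha=N\chi$, so that (21) becomes $\phi'=r'\chi$. Let $\nu$ be $r^2n$ divided by its throat value. Equation (5) and the derivative of (11) yield the identities

$$r'\psi'+4\pi rW\psi=\frac{r'^2}{N}\Big(\frac{N\psi}{r'}\Big)',\qquad\gamma r'-\Phi'=c_s^2\frac{\nu'}{\nu}.$$

With these, (22) takes the form

$$\ddot\phi+V\phi=\frac{r'^2}{\nu}\Big(\frac{\nu N^2c_s^2\chi}{r'}\Big)',\qquad V=N^2\gamma r''-r'(N^2\gamma)'-N^2Z.\tag{23}$$

The condition $\Pi=0$ must hold on the moving surfaces. This gives

$$c_s^2\chi=\zeta\phi\quad\text{at }l=\pm l_1,\qquad\zeta=\frac{\varepsilon_r^{\rm out}-\varepsilon_r}{W}-\gamma.\tag{24}$$

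The functions $V$ and $\zeta$ are smooth and even. At the throat $r''=-4\pi rW$, so the terms containing $\gamma$ and $\varepsilon_r$ cancel in $V+r''\zeta$. For $\delta=0$ we obtain

$$\omega_*^2\equiv(V+r''\zeta)\big|_{l=0}=-\frac1{r_0^2}-4\pi r_0\varepsilon_r^{\rm out}=\frac{1-3b_*}{(1-b_*)\,r_0^2}>0.\tag{25}$$

**A regular formulation.** Equation (23) is an analogue of Chandrasekhar's pulsation equation [19], but its natural weight $\nu/r'^2$ is not integrable at the throat. Such singularities are familiar in wormhole perturbation theory [20]. We remove this one by integrating by parts.

The functions $\nu/r'^2$ and $\nu V/r'^2$ are even, so each is a multiple of $l^{-2}$ plus a smooth function. Hence there are smooth even functions $h$ and $j$ with

$$\Big(\frac h{r'}\Big)'=-\frac\nu{r'^2},\qquad\Big(\frac j{r'}\Big)'=-\frac{\nu V}{r'^2},\qquad h(0)=\frac1{r''(0)},\qquad j(0)=V(0)h(0).$$

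For a smooth solution define

$$J=\frac{\nu N^2c_s^2\chi+h\ddot\phi+j\phi}{r'}.$$

At the throat, (23) reads $\ddot\phi+V\phi=-r''c_s^2\chi$. The numerator of $J$ therefore vanishes there, and $J$ is smooth. Equation (23) also gives $J'=h\ddot\chi+j\chi$.

Set $r_0=1$. Let $\mathcal H$ be the Hilbert space of functions $\phi=\phi(0)+\int_0^lr'\chi$ with $\chi\in L^2(-l_1,l_1)$, with norm

$$\|\phi\|^2=\frac{\phi(0)^2}{l_1}+\int\chi^2 .$$

Square brackets below denote the value at $l_1$ minus the value at $-l_1$. Define the bounded symmetric forms

$$\mathcal K(\phi,\tilde\phi)=\Big[\frac{h\phi\tilde\phi}{r'}\Big]-\int h(\chi\tilde\phi+\phi\tilde\chi),$$

$$\mathcal V(\phi,\tilde\phi)=\Big[\frac{(j+\nu N^2\zeta)\phi\tilde\phi}{r'}\Big]-\int j(\chi\tilde\phi+\phi\tilde\chi)-\int\nu N^2c_s^2\chi\tilde\chi .$$

Integrating $(J\tilde\phi)'$ over the core and using (24), we find

$$\mathcal K(\ddot\phi,\tilde\phi)+\mathcal V(\phi,\tilde\phi)=0\qquad\text{for all }\tilde\phi\in\mathcal H.\tag{26}$$

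**Positivity of the spectrum.** The form $\mathcal K$ is indefinite, so the usual energy argument does not apply. We use a standard device from the theory of indefinite inner products [21] and look for a definite combination of the two forms. Put $\lambda=2\omega_*^2$ and $\mathcal B=\lambda\mathcal K-\mathcal V$. Then

$$\mathcal B(\phi,\phi)=\int\nu N^2c_s^2\chi^2+\frac{D}{r'(l_1)}\big(\phi(l_1)^2+\phi(-l_1)^2\big)-2\int(\lambda h-j)\phi\chi,$$

where $D=(\lambda h-j-\nu N^2\zeta)|_{l_1}$. By (25), $D\to h(0)\omega_*^2>0$ as $\delta\to0$.

With constants independent of small $\delta$, we have $|r'|\le C|l|$ and hence

$$|\phi(l)-\phi(0)|\le Cl_1^{3/2}\|\chi\|_{L^2},\qquad\sup|\phi|\le Cl_1^{1/2}\|\phi\|.$$

The first two terms of $\mathcal B$ are therefore at least $(C_1-Cl_1^2)\|\phi\|^2$, with $C_1>0$. The last term is at most $Cl_1\|\phi\|^2$ in absolute value. For small $\delta$, $\mathcal B$ is thus an inner product on $\mathcal H$ equivalent to the original one.

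Define the operator $\mathcal T$ by $\mathcal K(\phi,\tilde\phi)=\mathcal B(\mathcal T\phi,\tilde\phi)$. It is self-adjoint with respect to $\mathcal B$ and has four further properties.

1. It is compact, because the boundary terms of $\mathcal K$ have finite rank and $\mathcal H$ embeds compactly in $L^2$.
2. It is injective. For $\tilde\phi$ supported away from $0$ and $\pm l_1$, integration by parts gives $\mathcal K(\phi,\tilde\phi)=-\int\nu\phi\tilde\phi/r'^2$. If this vanishes for all such $\tilde\phi$, then $\phi=0$.
3. It has at most one positive eigenvalue, counted with multiplicity. On the hyperplane $\phi(0)=0$ we have $\phi=O(|l|^{3/2})$, and the same integration gives $\mathcal K(\phi,\phi)=-\int\nu\phi^2/r'^2\le0$.
4. It has an eigenvalue $\tau_0>1/\lambda$. For the constant function, $\mathcal K(1,1)=2h(l_1)/r'(l_1)>0$. Equation (25) gives $\mathcal V(1,1)>0$ for small $\delta$. Hence $\mathcal K(1,1)/\mathcal B(1,1)>1/\lambda$.

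By the spectral theorem, $\mathcal H$ has a $\mathcal B$-orthonormal basis of eigenvectors $\phi_i$. The eigenvalues are $\tau_0>1/\lambda$ and $\tau_i<0$ for $i\ge1$. Inserting $\phi=\sum z_i(t)\phi_i$ in (26) gives

$$\ddot z_i+\omega_i^2z_i=0,\qquad\omega_i^2=\lambda-\frac1{\tau_i},\qquad 0<\omega_0^2<\lambda<\omega_i^2\quad(i\ge1).\tag{27}$$

All frequencies are real and bounded away from zero. Both $\phi$ and $\int_0^t\phi\,dt$ therefore stay bounded in $\mathcal H$. The perturbation of $r$, including the motion of the surfaces, is uniformly bounded for all time. The perturbations of $a$, $N$ and $n$ are bounded in $L^2$. *For all sufficiently small $\delta>0$, and for both $k=0$ and $k=2$, the wormhole is linearly stable against radial perturbations.*

### 2.7 Acceleration and nature of the wormhole

A static observer at $l>0$ has outward proper acceleration $\Phi'$. This is negative for $0<l\le l_1$, so the geometry is repulsive near the throat. The mass function increases outwards from $r_0/2$, so $M>r_0/2$ and the geometry is attractive at large distances.

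Letting $\delta\to0$ and then taking $r_0$ large gives $M\approx Q\approx r_0$. From far away, a large wormhole of this family resembles a nearly extremal magnetic black hole.

## 3 Discussions and conclusion

We have shown that *the effective LQC equations admit complete, asymptotically flat, radially stable traversable wormholes whose matter obeys all four energy conditions and stays below the critical density.* The violation of the SEC in [6] is therefore unnecessary. The core is defined by a regular initial value problem and the exterior is explicit. Stability holds for the full radial spectrum of the stated matter model, with a subluminal radial sound speed.

The restrictions of Sect. 2.1 account for the form of the solution. The LQC correction reverses the sign of $\rho+p_i$ only above $\rho_c/2$. Smooth matter strictly obeying the NEC cannot connect that regime to a dilute exterior, and continuous matter obeying the DEC can do so only around a Planck-size throat. A large wormhole needs a jump in density. Our cores meet the resulting requirement of radial tension with strings or vacuum energy, and the magnetic field balances it outside.

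The result has three limitations.

First, as in [6–8], Eq. (1) carries the homogeneous LQC correction over to inhomogeneous matter. It has not been derived from loop quantum gravity, and we have treated the surface of the core as ideally sharp.

Second, the SEC forces Planckian curvature, by (18). For $k=2$ and large $r_0$, the bound (16) also restricts our cores to $l_1\lesssim1/(\kappa r_0)$, which is below the Planck length. These are valid solutions of (1), but that equation may cease to describe nature there. The $k=0$ family has macroscopic thickness and small curvature, and is the better candidate for actual travel.

Third, our stability result is linear and radial. The core has negative effective inertia, and nonradial motions couple it to outgoing waves, so a nonradial instability is a real possibility. We leave that question open.
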